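\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Pudl\'ak's conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Sb}{\mathsf{S}^1_2}
\newcommand{\ISi}[1]{\mathsf{I}\Sigma_{#1}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\fast}{\mathtt{F}}
\newcommand{\res}{{\upharpoonright}}

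\begin{document}

\title{Finite Consistency and\\ Provable Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theory $T$ simulates a theory $S$ if $T$ has proofs of polynomial length of the statements ``$S$ has no refutation of length at most $n$''. Pudl\'ak conjectured that this never happens when $S$ is consistent and proves the consistency of $T$. The conjecture is a feasible form of the Second Incompleteness Theorem, and it implies $\cl{NP}\neq\cl{coNP}$.

We prove implications in the opposite direction. The conjecture holds for every consistent extension of Elementary Arithmetic that proves $\cl{NP}\neq\cl{coNP}$ constructively, by confining an error of each machine to a short list of formulas. If Elementary Arithmetic itself proves this, the conjecture holds in full. Some provability assumption is necessary: above a finite fragment of Peano Arithmetic ($\PA$), the conjecture is equivalent to the existence of a certain separation whose correctness is provable in $\PA$. It follows that the conjecture implies a sharp form of itself. Under it, $\PA$ does not simulate its extension by the square root of its consistency, and the schematic laws of simulation are given by the provability logic $\GL$.
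\end{abstract}

\section{Introduction}

The finite consistency statement $\Con_T(n)$, considered by H.~Friedman and by P.~Pudl\'ak \cite{Pud86}, says that no proof of a contradiction in $T$ has length at most $n$. When it is true, it can be proved by inspecting exponentially many strings. We say that $T$ \emph{simulates} $S$ if the sentences $\Con_S(n)$ have $T$-proofs of length polynomial in $n$.

The obvious finite version of the Second Incompleteness Theorem is false, since $\PA$ and $\ZFC$ simulate themselves \cite{Pud86}. Pudl\'ak proposed that the theorem reappears one step higher (\cite[Problem~1]{Pud86}, and $\mathsf{CON}^{N+}$ in \cite{Pud17}).

\begin{conjecture}
If $S$ is consistent and $S\vdash\Con_T$, then $T$ does not simulate $S$.
\end{conjecture}

We say that the conjecture \emph{holds for $S$} if this is true for the given $S$ and every $T$. The basic instance is that $\PA$ does not simulate $\PA+\Con_{\PA}$.

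Slow provability shows that the question is delicate. Henk and Pakhomov \cite{HenPak16} divided the passage from $\PA$ to $\PA+\Con_{\PA}$ into $\varepsilon_0$, into $\omega$, and into two steps of slow consistency. Freund and Pakhomov \cite{FrePak20} then found that $\PA$ does simulate the first of the $\varepsilon_0$ steps. One would like to know which steps cannot be simulated, and for what reason.

Since the conjecture implies $\cl{NE}\neq\cl{coNE}$ \cite{KraPud89}, an outright proof is not to be expected at present, and none is given here. What can be asked is whether the conjecture follows from a lower bound of the usual kind, one that mentions neither theories nor proofs. We show that it does, provided that the lower bound is provable in the theory concerned.

\subsection{Results of this paper}

A \emph{refuter} is an algorithm which, given a nondeterministic machine, prints a list of propositional formulas on one of which the machine errs as an acceptor of tautologies. The machine may run longer than the refuter did, by an amount that grows with the list (Definition~\ref{def:refuter}). The correctness of a refuter is a $\Pi_1$-sentence. Our first result is the following (Theorem~\ref{thm:main}).
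\begin{quote}
\emph{Pudl\'ak's conjecture holds for every consistent extension of $\EA$ that proves the correctness of some refuter. If $\EA$ itself proves it, then the conjecture holds for all theories.}
\end{quote}
Here $\EA$ is Elementary Arithmetic. Refuters exist if nondeterministic triple exponential time is separated from its complement at almost all input lengths, with logarithmic advice (Lemma~\ref{lem:sep}). This separation holds relative to a random oracle (Lemma~\ref{lem:random}). A proof of it in $\PA$, for an explicit language and from an explicit length on, would thus show that $\PA$ does not simulate $\PA+\Con_{\PA}$. The same goes for $\ZFC$. If the separation is merely true, then the conjecture holds for all sufficiently strong theories.

Our second result shows that an assumption about provability cannot be avoided. We isolate a strong form of $\cl{NE}\neq\cl{coNE}$, called a \emph{first-witness separation}, and prove without any hypothesis (Theorem~\ref{thm:equiv}):
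\begin{quote}
\emph{Pudl\'ak's conjecture holds for all consistent extensions of some finite fragment of $\PA$ if and only if there is a first-witness separation whose correctness is provable in $\PA$.}
\end{quote}

The passage from separations to lower bounds does not need $S\vdash\Con_T$. It is enough that $S$ has proofs of $\Con_T(n)$ of length $n^{o(1)}$, and this bound is optimal. So the conjecture implies a sharp form of itself. We draw two consequences, each of which follows from the conjecture, and also from a $\PA$-provably correct refuter.

First, $\PA$ does not simulate its extension by the square root consistency statement of \cite{HenPak16}. Nor does it simulate its extension by slow consistency with the clock $\fast_{\varepsilon_0}(\log x)$ in place of $\fast_{\varepsilon_0}(x)$ (Theorem~\ref{thm:slow}). Second, for modal formulas $P$ and $Q$ with $Q$ consistent, $\PA+P^*$ simulates $\PA+Q^*$ under all arithmetical realizations that make the latter theory consistent exactly when $\GL\vdash\Diamond P\to\Diamond Q$ (Theorem~\ref{thm:GL}).

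\subsection{Overview of this paper}

Section~\ref{sec:theories} collects what we need about lengths of proofs. Section~\ref{sec:sep} defines first-witness separations and derives Pudl\'ak's conjecture from them. The converse is proved in Section~\ref{sec:converse}. In Section~\ref{sec:refuters} we obtain first-witness separations from refuters, and refuters from a separation of complexity classes. Sections~\ref{sec:slow} and~\ref{sec:GL} treat slow consistency and provability logic, and do not depend on each other.

\subsection{History and context}

\subsubsection{Optimal proof systems and jump operators}
Kraj\'\i\v{c}ek and Pudl\'ak \cite{KraPud89} showed that some consistent theory simulates all consistent theories if and only if there is an optimal propositional proof system. Such a system exists if $\cl{NE}=\cl{coNE}$, and even if $\cl{NEE}=\cl{coNEE}$ \cite{KMT03}. These results lead from the conjecture to separations.

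The closest earlier work is Khaniki's \cite[Theorem~5.11]{Kha24}. A \emph{jump operator} maps each propositional proof system to one that it does not simulate. Khaniki proved that a computable jump operator exists if and only if, for some sound finitely axiomatized $T_0$, no consistent finitely axiomatized $T\supseteq T_0$ simulates $T+\Con_T$. Theorem~\ref{thm:equiv} is in the same spirit. It replaces jump operators by a property of sets in $\cl{NP}$, and it keeps track of $T_0$. Egidy \cite{Egi26} constructed an oracle relative to which the polynomial hierarchy is infinite, no optimal proof system exists, and yet there is no computable jump operator. So the first two assumptions cannot take the place of refuters in a relativizing construction of such an operator.

\subsubsection{Extensions that are simulated}
Hrube\v{s} used a Rosser sentence to obtain a proper extension that is simulated by its base theory (see \cite[Section~3.1]{Pud17}). The fixed point in Section~\ref{sec:converse} is a relative of his. The natural example of \cite{FrePak20} uses the slow consistency statement of S.-D.~Friedman, Rathjen and Weiermann \cite{FRW13}, whose iterations were determined in \cite{HenPak16} and independently in \cite{Fre17}. Monroe \cite{Mon26} asks for a characterization of simulation, and observes that relative consistency provable in $\Sb$ is sufficient for it. That observation gives the easy half of Theorem~\ref{thm:GL}.

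\subsubsection{Refuters and the surprise examination}
Refuters go back to Kabanets \cite{Kab01}. Refuters that print short lists appear in \cite{GST07}, and a general theory is developed in \cite{CJSW21}. Our notion differs from these in that the refuter prints a single list, which must contain an error. Our use of it combines the census method (see \cite{Mah82}) with the proof of the Second Incompleteness Theorem by Kritchman and Raz \cite{KriRaz10}, in which consistency improves a provable bound on a count by one at a time.

\section{Arithmetical theories}\label{sec:theories}

By a \emph{theory} we mean a first-order theory in a finite language that has a polynomial time set of axioms and contains Buss's $\Sb$. It may contain $\Sb$ through a fixed interpretation, through which arithmetical formulas are then read. We take $\EA$ to be $\Sb+\mathrm{Exp}$, and we add the symbols of $\Sb$ to $\PA$ by definitions. A $\Pi_1$-sentence is the universal closure of a bounded formula of the language of $\Sb$.

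\subsection{Lengths of proofs}

Proofs are Hilbert-style and are coded by binary strings, which we identify with numbers. The length of $y$ is $|y|$. Numerals are binary, and we do not distinguish them notationally from numbers. Polynomial time relations, among them the proof predicate $\Prf_T$, are represented in $\Sb$ in the standard way. A \emph{refutation} of $T$ is a $T$-proof of $\bot$. We put
\[
\Con_T(x):=\forall y\,\bigl(|y|\le x\to\lnot\Prf_T(y,\bot)\bigr),\qquad
\Con_T:=\forall y\,\lnot\Prf_T(y,\bot).
\]
We use the following known facts. For the first three see \cite{Bus86}, and for the last see \cite[Theorem~5.5]{Pud86}.
\begin{enumerate}[(F1)]
\item For every polynomial time relation $R$ and every theory $T$ there is a polynomial $q$ such that $\Sb$ proves: if $R(\vec x)$, then the corresponding numerical instance of $R$ has a $T$-proof of length at most $q(|\vec x|)$.
\item (Parikh's theorem.) If $\theta$ is bounded and $\Sb\vdash\forall\vec x\,\exists\vec y\,\theta$, then $\Sb$ proves the same with $\vec y$ bounded by a term in $\vec x$. The lengths of $\vec y$ are then provably polynomial in those of $\vec x$.
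\item $\Sb$ proves that if a polynomial time property holds of some string, then it holds of a string of least length.
\item For each sentence $\varphi$, the theory $\PA+\varphi$ simulates itself.
\end{enumerate}

\subsection{Almost provable sentences}

Given a $\Pi_1$-sentence $\pi$, let $\pi\res n$ be the result of restricting its leading quantifiers to strings of length at most $n$. Thus $\Con_T\res n$ is $\Con_T(n)$.

\begin{definition}
A theory $S$ \emph{almost proves} $\pi$ if the sentences $\pi\res n$ have $S$-proofs of length $n^{o(1)}$.
\end{definition}

\begin{lemma}\label{lem:almost}
Let $S$ be a theory.
\begin{enumerate}
\item $S$ almost proves all $\Pi_1$-theorems of $S$, and all $\Pi_1$-theorems of $\EA$.
\item If $S$ almost proves $\pi_1,\dots,\pi_r$, and $\Sb+\pi_1+\dots+\pi_r$ proves the $\Pi_1$-sentence $\pi$, then $S$ almost proves $\pi$.
\item If $S$ is consistent, then every sentence that it almost proves is true.
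\end{enumerate}
\end{lemma}

\begin{proof}
The first half of item 1 is clear. The second half rests on an argument of Wilkie and Paris \cite{WilPar87}, which we recall. Let $\EA\vdash\forall x\,\theta(x)$, with $\theta$ bounded. Then for some $k$, $\Sb$ proves $\theta(x)$ from the existence of the $k$-fold exponential of $x$. Otherwise compactness would give a model of $\Sb$ with a counterexample all of whose finitely iterated exponentials exist. These exponentials would determine an initial segment satisfying $\EA+\exists x\,\lnot\theta(x)$.

By Solovay's shortening of cuts (see \cite[Section~V.5]{HajPud98}) there is a formula $J(x)$ that, provably in $\Sb$, holds of $0$, is closed under successor, addition and multiplication, and implies that the $(k+2)$-fold exponential of $x$ exists. Following the construction of the binary numeral of $n$, we obtain a proof of $J(n)$ of length polynomial in $\log n$. The required restriction follows from $J(n)$.

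For item 2, (F2) gives a polynomial $q$ such that $\Sb$ proves
\[
\forall x\,\bigl(\pi_1\res q(x)\land\dots\land\pi_r\res q(x)\to\pi\res x\bigr),
\]
and $q(n)^{o(1)}=n^{o(1)}$. For item 3, if $\pi$ is false, then $\Sb$ refutes $\pi\res n$ for all large $n$.
\end{proof}

\section{Separation implies Pudl\'ak's conjecture}\label{sec:sep}

\subsection{First-witness separations}

An \emph{$\cl{NP}$-property} is a set of numbers that belongs to $\cl{NP}$ when numbers are written in unary. It is always given together with a polynomial time verifier.

An \emph{index} is a pair $e=(M,k)$, where $M$ is a nondeterministic machine and $k\ge1$. We code indices so that $|e|=O(\log(k+1))$ for fixed $M$. Put
\[
W_e:=\{n\mid M\text{ accepts the input }(e,n)\text{ within }(n+2)^k\text{ steps}\}.
\]
The sets $W_e$ are exactly the $\cl{NP}$-properties. Giving the index to the machine only spares us the recursion theorem.

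\begin{definition}\label{def:fws}
Let $B(e,y)$ be decidable in time polynomial in $|e|+|y|$, and let $A_e:=\{|y| : B(e,y)\}$. We call $B$ a \emph{first-witness separation} if for every index $e$:
\begin{enumerate}[(i)]
\item if $A_e\neq\emptyset$, then $\min A_e\in W_e$;
\item if $A_e=\emptyset$, then $W_e\neq\omega$.
\end{enumerate}
\end{definition}

In other words, $W_e$ differs from the complement of $A_e$, and when $A_e$ is nonempty its least element shows this. If $\cl{NE}=\cl{coNE}$, some machine $M$ accepts exactly the pairs $(e,n)$ with $n\notin A_e$, in time polynomial in $e+n$. For $e=(M,k)$ with $k$ large, $W_e$ is then the complement of $A_e$. Hence the existence of a first-witness separation implies $\cl{NE}\neq\cl{coNE}$.

The \emph{correctness} of $B$ is condition (i), expressed by the following $\Pi_1$-sentence $\Min_B$:
\begin{quote}
for all $e=(M,k)$, $y$ and $z$, if $y$ has least length among the strings with $B(e,y)$, and $(|y|+2)^k\le|z|$, then $|y|\in W_e$.
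\end{quote}
The variable $z$ serves to bound the accepting run, and over $\EA$ it can be omitted. We shall never require condition (ii) to be provable.

\subsection{A feasible incompleteness theorem}

For a theory $S$ and an $\cl{NP}$-property $W$, consider the $\Pi_1$-sentence
\[
\Cert_S(W):=\forall y\,\bigl(\Prf_S(y,\bot)\to|y|\notin W\bigr).
\]
It says that a witness for $n\in W$ certifies that $S$ has no refutation of length $n$. The next theorem says that if such witnesses always exist, then $S$ cannot recognize them as certificates.

\begin{theorem}\label{thm:G2}
Let $B$ be a first-witness separation, and let $S$ be a consistent theory that almost proves $\Min_B$. If $W$ is an $\cl{NP}$-property that holds of all numbers, then $S$ does not almost prove $\Cert_S(W)$.
\end{theorem}

\begin{proof}
Let $\nu(e,n)$ be the formula $\forall y\,(|y|=n\to\lnot B(e,y))$. By (F1) there is a constant $c$ such that $\Sb$ proves the following for every length $m\ge2$:
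\begin{equation}\label{eq:clash}
\begin{minipage}{0.82\textwidth}
if $B(e,y)$, $|y|=n\le m$, and $\nu(e,n)$ has an $S$-proof of length at most $m$, then $S$ has a refutation of length at most $m^c$.
\end{minipage}
\end{equation}
No bound on $|e|$ is needed here, as the numeral of $e$ occurs in the given proof.

We define a machine $M$ and indices $e_k:=(M,ak)$ for $k\ge 1$, where $a$ is a constant. On input $(e_k,n)$ the machine computes $m:=(n+2)^k$, and then guesses and verifies
\begin{enumerate}[(a)]
\item an $S$-proof of $\nu(e_k,n)$ of length at most $m$;
\item a witness for $i\in W$, for each $i\le m^c$.
\end{enumerate}
This takes time polynomial in $m$, and we choose $a$ greater than the degree of the polynomial. Since $m\ge 2^k$, for large $k$ the time bound $(n+2)^{ak}=m^a$ is not exceeded at any $n$.

Let $\sigma$ be the $\Pi_1$-sentence
\[
\forall k\ge1\,\forall y\,\forall z\,\bigl((|y|+2)^k\le|z|\to\lnot B(e_k,y)\bigr).
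\]
We claim that $\Sb+\Min_B+\Cert_S(W)\vdash\sigma$. Argue in this theory, and let $k,y,z$ be a counterexample. By (F3) we may assume that $n=|y|$ is least with $B(e_k,y)$. As $m=(n+2)^k\le|z|$, there is a string of length $m^a$. So $\Min_B$ applies, and $M$ accepts $(e_k,n)$. The accepting run provides the objects in (a) and (b). By (a) and (\ref{eq:clash}), $S$ has a refutation of some length $i\le m^c$. By (b) we have $i\in W$. This contradicts $\Cert_S(W)$, and the claim is proved.

Suppose now that $S$ almost proves $\Cert_S(W)$. By Lemma~\ref{lem:almost}, $S$ almost proves $\sigma$, and $\sigma$ is true. Thus
\begin{equation}\label{eq:empty}
A_{e_k}=\emptyset\quad\text{for all }k\ge 1.
\end{equation}
Given $k$ and $n$, let $m=(n+2)^k$. By repeated doubling and a truncation, $\Sb$ proves that a string of length $m$ exists, with a proof of length polynomial in $\log m$. Using this and (F1), it derives $\nu(e_k,n)$ from $\sigma\res m$ by a proof of length polynomial in $\log m$. These polynomials do not depend on $k$ or $n$. Hence $\nu(e_k,n)$ has an $S$-proof of length at most $m$ as soon as $m$ exceeds a fixed constant. For large $k$, this is so for every $n$.

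For such $k$ the object in (a) exists for every $n$, and those in (b) exist by the assumption on $W$. Therefore $W_{e_k}=\omega$ for large $k$. In view of (\ref{eq:empty}), this contradicts condition (ii).
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $B$ be a first-witness separation, and let $S$ be a consistent theory that almost proves $\Min_B$. If $S$ almost proves $\Con_T$, then $T$ does not simulate $S$. In particular, Pudl\'ak's conjecture holds for $S$.
\end{theorem}

\begin{proof}
Suppose that $T$ simulates $S$ with the polynomial $q$. Let $W$ be the set of those $n$ for which $\Con_S(n)$ has a $T$-proof of length at most $q(n)$. This is an $\cl{NP}$-property that holds of all numbers.

Argue in $\Sb$. If $y$ is a refutation of $S$, then by (F1) $T$ proves $\lnot\Con_S(|y|)$. If moreover $|y|\in W$, then $T$ is inconsistent. Thus $\Sb+\Con_T\vdash\Cert_S(W)$. By Lemma~\ref{lem:almost}, $S$ almost proves $\Cert_S(W)$, contrary to Theorem~\ref{thm:G2}.
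\end{proof}

\begin{remark}\label{rem:optimal}
The bound $n^{o(1)}$ on the proofs of $\Con_T(n)$ cannot be relaxed to $n^{\delta}$ for any fixed $\delta>0$. Let $S$ be $\PA$ together with the sentences $\Con_{\PA}(i^d)$, the $i$-th of them padded by $i$ symbols. If $d$ is large, then $S$ has proofs of $\Con_{\PA}(n)$ of length $O(n^{\delta})$. On the other hand, the new axioms that fit in a proof of length $n$ all follow from $\Con_{\PA}(n^d)$, which by (F4) has a $\PA$-proof of polynomial length. By (F1), $\PA$ verifies that proof, and so it has polynomial proofs of $\Con_{\PA}(q(n))\to\Con_S(n)$ for some polynomial $q$. By (F4) again, $\PA$ simulates $S$.
\end{remark}

\section{Pudl\'ak's conjecture implies separation}\label{sec:converse}

We write $1\text{-}\Con_T$ for the sentence saying that $T$ is consistent with every true $\Pi_1$-sentence.

\begin{lemma}\label{lem:converse}
For every finitely axiomatized theory $T_0$ there is a polynomial time relation $B$ with the following properties.
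\begin{enumerate}
\item $\EA+1\text{-}\Con_{T_0}\vdash\Min_B$.
\item If Pudl\'ak's conjecture holds for all consistent extensions of $T_0$ by finitely many $\Pi_1$-sentences, then $B$ satisfies condition (ii).
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $\Pi_1$-formula $\rho(x)$ and an index $e$, put
\[
T_e:=T_0+\rho(e),\qquad S_e:=T_e+\Con_{T_e},
\]
and let $B(e,y)$ say that $y$ is a refutation of $S_e$. This relation is decidable in time polynomial in $|e|+|y|$. By the Diagonal Lemma, choose $\rho$ so that, provably in $\Sb$, $\rho(e)$ is equivalent to
\[
\forall y\,\bigl(B(e,y)\land\forall y'\,(|y'|<|y|\to\lnot B(e,y'))\to|y|\notin W_e\bigr).
\]
Here $|y|\notin W_e$ is the $\Pi_1$-formula denying that there is an accepting run within the time bound.

For item 1, argue in $\EA+1\text{-}\Con_{T_0}$. Suppose that $A_e\ne\emptyset$ and $\min A_e\notin W_e$. Then $\rho(e)$ is a true $\Pi_1$-sentence, so $T_e$ is consistent. Now $\rho(e)$ and $\Con_{T_e}$ are both true $\Pi_1$-sentences, so $S_e$ is consistent. But this means that $A_e=\emptyset$, a contradiction.

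For item 2, suppose that $A_e=\emptyset$ and $W_e=\omega$. Then $S_e$ is consistent, and it proves $\Con_{T_e}$. By (F1), applied to an accepting run for each $i\le n$, the theory $\Sb$ has proofs of $\forall i\le n\,(i\in W_e)$ of length polynomial in $n$. By (F3) and $\rho(e)$, the theory $T_e$ proves that for all $x$, if every $i\le x$ belongs to $W_e$, then $\Con_{S_e}(x)$. Hence $T_e$ simulates $S_e$, and the conjecture fails for $S_e$.
\end{proof}

A \emph{finite fragment} of $U$ is a finitely axiomatized theory whose axioms are provable in $U$. Both $\PA$ and $\ZFC$ prove the $1$-consistency of each of their finite fragments.

\begin{theorem}\label{thm:equiv}
Let $U\supseteq\EA$ be a consistent theory that proves the $1$-consistency of each of its finite fragments. The following are equivalent.
\begin{enumerate}
\item Pudl\'ak's conjecture holds for all consistent extensions of some finite fragment of $U$.
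\item There is a first-witness separation $B$ with $U\vdash\Min_B$.
\item For some finite fragment $T_0$ of $U$, no consistent $S\supseteq T_0$ is simulated by a theory whose consistency $S$ almost proves.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume item 1 for the fragment $T_0$, and take $B$ from Lemma~\ref{lem:converse}. Then $B$ satisfies (ii) and $U\vdash\Min_B$. As $U$ is consistent, the $\Pi_1$-sentence $\Min_B$ is true. This gives item 2. Item 3 follows from item 2 by Theorem~\ref{thm:sharp}, taking for $T_0$ a finite fragment that proves $\Min_B$. Item 1 follows from item 3 by Lemma~\ref{lem:almost}.
\end{proof}

\section{Refuters}\label{sec:refuters}

Definition~\ref{def:fws} asks for the exact position of an error. In this section we show that a list of candidates is enough.

\begin{definition}\label{def:refuter}
A \emph{refuter} is an algorithm $R$ such that for every index $p=(M,k)$:
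\begin{enumerate}
\item on input $p$, $R$ halts after some number $t\ge2$ of steps, and prints a list $\varphi_1,\dots,\varphi_N$ of propositional formulas, where $N\ge1$;
\item the entries $\varphi_i$ for which $M$ accepts $(p,\varphi_i)$ within $t^{k^N}$ steps are not exactly the tautologies in the list.
\end{enumerate}
Its \emph{correctness} is the sentence $\Corr_R$, which is $\Pi_1$ over $\EA$, saying that every halting run of $R$ on an index is as described in 1 and 2.
\end{definition}

No bound is placed on $t$, and we shall not require the termination of $R$ to be provable. The content of the definition is that $M$ fails even though it has time to repeat the work of $R$.

\subsection{The surprise examination}

\begin{lemma}\label{lem:surprise}
For every refuter $R$ there is a first-witness separation $B$ such that $\EA+\Corr_R\vdash\Min_B$.
\end{lemma}

\begin{proof}
Let $e=(M,k)$ be an index, and put $D:=2k+|e|+10$. Suppose that on an index $p$, to be chosen below, $R$ prints $\varphi_1,\dots,\varphi_N$ in $t$ steps. For $0\le j\le N$ put
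\[
s_j:=t^{D^{j+1}}.
\]
A \emph{certificate of level $j$} is a string of length exactly $s_j$ that codes, with padding,
\begin{enumerate}[(a)]
\item for each $i<j$, the nondeterministic choices of a run showing that $s_i\in W_e$;
\item a set of $N-j$ entries of the list, with a falsifying assignment for each.
\end{enumerate}
There is room for these data. Item (b) takes $O(t)$ bits. For $j\ge1$, item (a) consists of at most $t$ strings of length at most $(s_{j-1}+2)^k\le s_{j-1}^{2k}$, whereas $s_j=s_{j-1}^D$.

Let $M_e$ be the following machine. On input $(p,\varphi)$ it runs $R$ on $p$, and then guesses and verifies a certificate of some level $j\le N$. It accepts if $\varphi$ is not among the formulas falsified in (b). On entries of the list its running time is polynomial in $s_N+|e|+|p|$, with a polynomial that does not depend on $e$.

We choose
\[
p=p(e):=(M_e,\,cD^2),
\]
where $c$ is a large constant. The map $e\mapsto p(e)$ is computable in polynomial time, and $s_N\ge2^{|e|}$. So for large $c$, the running time of $M_e$ on the inputs $(p,\varphi_i)$ is at most
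\begin{equation}\label{eq:clock}
s_N^{\,c}=t^{cD^{N+1}}\le t^{(cD^2)^N}.
\end{equation}
This is within the time that Definition~\ref{def:refuter} allows to $p$.

Let $B(e,y)$ say that $y$ is a certificate of some level, for $e$ and $p(e)$. To decide this, run $R$ on $p(e)$ for $|y|$ steps, and reject if it has not halted. Otherwise check that $|y|$ is one of the $s_j$, and verify (a) and (b). This takes time polynomial in $|e|+|y|$.

If $W_e=\omega$, then there is a certificate of level $N$, because $R$ halts and (b) is empty at that level. Hence (ii) holds.

For (i), argue in $\EA+\Corr_R$. Suppose that $A_e\neq\emptyset$. Then $R$ halts on $p(e)$, and $\min A_e=s_j$, where $j$ is the least level of a certificate. Let $r$ be the number of entries that are not tautologies. By (b), $r\ge N-j$. If $r>N-j$, then $j\ge1$, and we obtain a certificate of level $j-1$ by dropping the last run from (a) and adding one more falsified entry to (b). So
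\[
r=N-j.
\]
Now assume that $s_j\notin W_e$. By (a) there is no certificate of level greater than $j$. Thus certificates exist, all of them have level $j$, and each of them falsifies precisely the entries that are not tautologies. Consequently $M_e$ accepts exactly the tautologies in the list. By (\ref{eq:clock}), this contradicts $\Corr_R$. We conclude that $s_j\in W_e$.

We have derived $\Min_B$ from $\Corr_R$. Since the latter is true, so is (i).
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a refuter.
\begin{enumerate}
\item Pudl\'ak's conjecture holds for every consistent $S\supseteq\EA$ that proves $\Corr_R$.
\item If $\EA\vdash\Corr_R$, then Pudl\'ak's conjecture holds for every consistent theory.
\end{enumerate}
In both cases the assumption $S\vdash\Con_T$ can be weakened to almost provability.
\end{theorem}

\begin{proof}
Take $B$ from Lemma~\ref{lem:surprise}. In the first case $S$ proves $\Min_B$, and in the second case $\EA$ does. Either way $S$ almost proves $\Min_B$, by Lemma~\ref{lem:almost}. Apply Theorem~\ref{thm:sharp}.
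\end{proof}

The theory $\EA+\Corr_R$ is sound and finitely axiomatized. So by Khaniki's theorem, quoted in the introduction, we obtain a consequence in which provability does not occur.

\begin{corollary}
If a refuter exists, then there is a computable jump operator.
\end{corollary}

\subsection{Refuters from a separation of classes}

Put $E(x):=2^{2^{2^x}}$ and $\cl{NEEE}:=\bigcup_c\cl{NTIME}(E(cn))$. Programs are run on a fixed efficient universal nondeterministic machine. Let the language $L$ be given by a nondeterministic machine with the time bound $E(cn)$, where $c\ge1$. We write $\Sep(L,n_0)$ for the sentence:
\begin{quote}
for every $n\ge n_0$, no program of length at most $\log n$ accepts, within $E((c+1)n)$ steps, exactly those strings of length $n$ that are not in $L$.
\end{quote}
If this is false for every $n_0$, then the offending programs can be used as advice at infinitely many lengths. So some sentence $\Sep(L,n_0)$ is true, provided that
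\[
\cl{NEEE}\not\subseteq\text{i.o.-}\bigl(\cl{coNEEE}/O(\log n)\bigr).
\]

\begin{lemma}\label{lem:sep}
If $\Sep(L,n_0)$ is true, then there is a refuter $R$ such that $\EA+\Sep(L,n_0)\vdash\Corr_R$.
\end{lemma}

\begin{proof}
On input $p=(M,k)$, let $R$ compute $n:=2^{|p|+d}$, where $d$ is a large constant with $2^d\ge n_0$. For each string $x$ of length $n$, it prints the Cook--Levin formula $\tau_x$ that is a tautology if and only if $x\notin L$. Here $N=2^n$, $k\le n$, and $t$ is polynomial in $E(cn)$. Therefore
\begin{equation}\label{eq:loglog}
\log\log t^{k^N}\le 2^{cn}+2^n\log n+O(1).
\end{equation}
Consider the program that, on input $x$, runs $R$ on $p$, and then runs $M$ on $(p,\tau_x)$ for $t^{k^N}$ steps. Its length is $|p|+O(\log d)$, which is at most $\log n$ if $d$ is large. Its running time is polynomial in $t^{k^N}$, which by (\ref{eq:loglog}) is less than $E((c+1)n)$ if $d$ is large. If $M$ accepted exactly the tautologies in the list, this program would violate $\Sep(L,n_0)$. All objects in this argument have size elementary in $p$, and it can be carried out in $\EA$.
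\end{proof}

\begin{corollary}\label{cor:sep}
Let $T$ be a consistent extension of $\EA$ that proves some sentence $\Sep(L,n_0)$. Then $T$ does not simulate $T+\Con_T$.
\end{corollary}

\begin{proof}
The sentence is $\Pi_1$ over $\EA$, so it is true. If $T+\Con_T$ is consistent, apply Lemma~\ref{lem:sep} and Theorem~\ref{thm:main}. Otherwise its finite consistency statements are eventually false, and $T$ does not prove them.
\end{proof}

The next lemma is not used later. It shows that the hypothesis cannot be refuted by a relativizing argument.

\begin{lemma}\label{lem:random}
Relative to a random oracle, with probability $1$ some sentence $\Sep(L,n_0)$ is true.
\end{lemma}

\begin{proof}
Let $n$ be large, $N=2^n$ and $t=E(n)$. To each string $x$ of length $n$ allot $2^t$ blocks of $t$ oracle bits, all blocks being disjoint. Call a block \emph{full} if all its bits are $1$, and put $x$ in $L$ if one of its blocks is full. We may take $c=2$, so that the programs to be defeated make at most $s=E(3n)\le2^{t/2}$ queries.

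Fix a program and all oracle bits outside the $K=N2^t$ blocks for length $n$. Let $\mathcal E$ be the event that the program accepts exactly the non-members of length $n$. We show that $\Pr[\mathcal E]=O(N^{-1/3})$. As there are at most $2n$ programs to consider, the lemma then follows by Borel--Cantelli.

Let $X_0$ be the random oracle, and let $h=\lfloor N^{1/3}\rfloor$. Independently choose a uniformly random sequence of $h$ distinct blocks, and let $X_j$ result from $X_0$ by filling the first $j$ of them. If an oracle $X$ has $Z$ full blocks, then
\[
\frac{\Pr[X_j=X]}{\Pr[X_0=X]}=2^{tj}\,\frac{Z(Z-1)\cdots(Z-j+1)}{K(K-1)\cdots(K-j+1)}.
\]
For $Z\ge N-N^{2/3}$ this ratio is at least $(1-2N^{-1/3})^h\ge1/20$. In $X_0$ the number $Z$ has mean $N$ and variance at most $N$. By Chebyshev's inequality,
\begin{equation}\label{eq:lower}
\Pr[X_j\in\mathcal E]\ge\tfrac1{20}\bigl(\Pr[\mathcal E]-N^{-1/3}\bigr)\qquad(j\le h).
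\end{equation}

Each string is independently a non-member with probability at least $1/4$. So, except with probability $O(1/N)$, $X_0$ has at least $N/5$ non-members, and then each $X_j$ has at least $N/6$. Condition on this, and on any history up to a time $j<h$ with $X_j\in\mathcal E$. Fix an accepting run for each non-member. With probability at least $1/6-O(hs/2^t)\ge1/7$, the next block belongs to a non-member $x$, and neither it nor any later block is queried by the run for $x$. In that case the program wrongly accepts $x$ at all later times, so $j$ is the last time at which $\mathcal E$ holds. There is at most one last time, whence $\sum_{j<h}\Pr[X_j\in\mathcal E]=O(1)$. Together with (\ref{eq:lower}), this gives the required bound.
\end{proof}

\section{Slow consistency}\label{sec:slow}

In this section and the next we use the following hypothesis.
\begin{quote}
(H)\quad There is a first-witness separation $B$ with $\PA\vdash\Min_B$.
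\end{quote}
By Theorem~\ref{thm:equiv}, (H) follows from Pudl\'ak's conjecture. By Lemmas~\ref{lem:surprise} and~\ref{lem:sep}, it also holds if $\PA$ proves the correctness of some refuter, or some sentence $\Sep(L,n_0)$.

Let $\{\fast_\alpha\}_{\alpha\le\varepsilon_0}$ be the fast-growing hierarchy, and put $\omega_0=1$ and $\omega_{j+1}=\omega^{\omega_j}$. The slow consistency statement with a recursive clock $\mathtt f$ is
\[
\Con_{\mathtt f}:=\forall x\,\bigl(\mathtt f(x){\downarrow}\to\Con_{\ISi{x}}\bigr).
\]
Freund and Pakhomov \cite{FrePak20} proved that $\PA$ simulates $\PA+\Con_{\fast_{\varepsilon_0}}$. They also proved that the sentences $\fast_{\varepsilon_0}(n){\downarrow}$ have $\PA$-proofs of length polynomial in $n$. The \emph{square root} of consistency from \cite[Section~8]{HenPak16} has the clock $\mathtt r(x)=\fast_{\omega_{\mathtt l(x)}}(x)$, where
\[
\mathtt l(x)=\max\bigl(\{0\}\cup\{m\mid 0<m<x\text{ and }\fast_{\omega_{\mathtt l(m)}}(m)\le x\}\bigr).
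\]

\begin{theorem}\label{thm:slow}
Assume \textup{(H)}. If the sentences $\mathtt f(n){\downarrow}$ have $\PA$-proofs of length $n^{o(1)}$, then $\PA$ does not simulate $\PA+\Con_{\mathtt f}$. This applies to
\begin{enumerate}
\item $\mathtt f(x)=\fast_{\varepsilon_0}(g(x))$, for any polynomial time $g$ with $g(x)\le x^{o(1)}$;
\item $\mathtt f=\mathtt r$.
\end{enumerate}
\end{theorem}

\begin{proof}
A formula of length at most $x$ is logically equivalent to a $\Sigma_x$-formula, so $\PA$ proves $\forall x\,(\Con_{\ISi{x}}\to\Con_{\PA}(x))$. Under the assumption on $\mathtt f$, the theory $\PA+\Con_{\mathtt f}$ therefore almost proves $\Con_{\PA}$. It is consistent and proves $\Min_B$, so Theorem~\ref{thm:sharp} applies.

In case 1, by (F1) and the result of \cite{FrePak20} just quoted, $\mathtt f(n){\downarrow}$ has a proof of length polynomial in $g(n)+\log n$.

In case 2 we use that $\mathtt l$ is provably total and nondecreasing, and takes the value $1$ \cite[Section~8]{HenPak16}. Fix $m_0\ge3$ with $\mathtt l(m_0)\ge1$. Argue in $\PA$. If $m=\mathtt l(x)\ge m_0$, then the monotonicity properties of the hierarchy \cite[Section~2]{FRW13} give
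\[
x\ge\fast_{\omega_{\mathtt l(m)}}(m)\ge\fast_3(m),
\]
and $\fast_3(m)$ exceeds a tower of $m$ twos. Thus $\PA\vdash\forall x\,(\mathtt l(x)\le m_0+\log^*x)$. Gentzen's proofs of transfinite induction yield $\PA$-proofs, of length elementary in $i$, that $\fast_{\omega_j}$ is total for all $j\le i$. For $i=m_0+\log^*n$ this length is $n^{o(1)}$, and $\mathtt r(n){\downarrow}$ follows.
\end{proof}

\begin{remark}
For $\mathtt f(x)=\fast_{\varepsilon_0}(|x|)$, $\PA$ proves $\Con_{\PA}\to\Con_{\PA+\Con_{\mathtt f}}$. This is an instance of \cite[Theorem~4]{HenPak16}, with $\ISi{2^n-1}$ as the $n$-th fragment. So under (H), a $\PA$-proof of relative consistency does not guarantee simulation. Neither does conservativity. The theory $\ACA$ proves the consistency of $\PA$ on a definable cut (see \cite{Pud98}), so it almost proves $\Con_{\PA}$. By Theorem~\ref{thm:sharp}, (H) implies that $\PA$ does not simulate $\ACA$.
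\end{remark}

\section{Provability logic and simulation}\label{sec:GL}

A \emph{realization} $*$ maps modal formulas to arithmetical sentences, commutes with the connectives, and reads $\Box$ as ordinary provability in $\PA$. The basic instance of Pudl\'ak's conjecture is the case $P=\top$, $Q=\Diamond\top$ of the next theorem.

\begin{theorem}\label{thm:GL}
Let $P$ and $Q$ be modal formulas with $\GL\nvdash\lnot Q$.
\begin{enumerate}
\item If $\GL\vdash\Diamond P\to\Diamond Q$, then $\PA+P^*$ simulates $\PA+Q^*$ for every realization $*$.
\item Assume \textup{(H)}. If $\GL\nvdash\Diamond P\to\Diamond Q$, then for some realization $*$ both theories are consistent, and $\PA+P^*$ does not simulate $\PA+Q^*$.
\end{enumerate}
\end{theorem}

Item 1 is immediate. The derivability conditions and L\"ob's principle for $\PA$ are verifiable in $\Sb$, so $\Sb$ proves $\Con_{\PA+P^*}\to\Con_{\PA+Q^*}$. By (F2) it proves $\forall x\,(\Con_{\PA+P^*}(q(x))\to\Con_{\PA+Q^*}(x))$ for some polynomial $q$, and (F4) finishes the argument.

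For item 2 we use a Solovay function that runs at two speeds. By the modal completeness of $\GL$, there are finite transitive irreflexive tree models with roots $w$ and $u$ such that
\[
w\Vdash\Diamond P\land\Box\lnot Q,\qquad u\Vdash Q.
\]
Take their disjoint union, add a new root $0$, and write $\prec$ for the resulting order.

\begin{definition}
By the Diagonal Lemma, define $h$ and its limit $\lambda$ by $h(0)=0$ and
\[
h(n+1)=\begin{cases}
w&\text{if $h(n)=0$ and $\lambda\ne w$ has a $\PA$-proof of length $\le n$,}\\
v&\text{if not, $h(n)\prec v$, and $n$ codes a $\PA$-proof of $\lambda\ne v$,}\\
h(n)&\text{otherwise.}
\end{cases}
\]
Realize each propositional letter as the disjunction of the sentences $\lambda=a$ over the nodes $a\neq0$ that force it.
\end{definition}

The first clause reacts to a proof exponentially sooner than the second. This does not affect Solovay's argument \cite{Sol76}, which uses only three facts, all provable in $\PA$. The function moves upwards. It moves to $v$ only if $\lambda\ne v$ is provable. It cannot stay forever strictly below a node $v$ for which $\lambda\ne v$ is provable. As usual, it follows that each sentence $\lambda=a$ is consistent with $\PA$, and that for $a\ne0$ and every modal formula $C$,
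\begin{equation}\label{eq:truth}
a\Vdash C\quad\Rightarrow\quad\PA\vdash\lambda=a\to C^*.
\end{equation}
In particular $\PA+P^*$ and $\PA+Q^*$ are consistent. The theory $V:=\PA+(\lambda=w)$ is consistent and proves $\Con_{\PA+P^*}$.

\begin{lemma}\label{lem:fast}
There is a polynomial $q$ such that
\[
V\vdash\forall y\,\bigl(\Prf_V(y,\bot)\to\lnot\Con_{\PA+Q^*}(q(|y|))\bigr).
\]
\end{lemma}

\begin{proof}
Call $z$ \emph{early} if $z$ is a $\PA$-proof of $\lambda\ne w$, and no number $x<|z|$ codes a $\PA$-proof of a sentence $\lambda\ne v$ with $v\ne0$. Only $|z|$ numbers have to be inspected, so this is a polynomial time property.

If $z$ is early, then the second clause in the definition of $h$ is not used before stage $|z|$, and the first is used by stage $|z|$ at the latest. Hence
\begin{equation}\label{eq:early}
\PA\vdash\exists z\,(z\text{ is early})\to w\preceq\lambda.
\end{equation}

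Now argue in $V$. Since $w$ is an immediate successor of $0$, there is an $n$ with $h(n)=0$ and $h(n+1)=w$. Whichever clause was used, $\lambda\ne w$ has a proof of length at most $n$. Let $z$ be a shortest proof of this sentence. As $h$ did not move before stage $n$, no $x<n$ codes a proof of a sentence $\lambda\ne v$ with $v\neq 0$. So $z$ is early.

Let $y$ be a refutation of $V$. By the deduction theorem and the choice of $z$, the length of $z$ is polynomial in $|y|$. By (F1) and (\ref{eq:early}), $w\preceq\lambda$ has a $\PA$-proof of length polynomial in $|z|$. Together with $z$ itself, this gives a proof of $w\prec\lambda$. Every node above $w$ forces $\lnot Q$, so by (\ref{eq:truth}) there is a fixed proof of $w\prec\lambda\to\lnot Q^*$. We obtain a refutation of $\PA+Q^*$ of length polynomial in $|y|$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:GL}]
Suppose that $\PA+P^*$ simulates $\PA+Q^*$ with the polynomial $q'$. Let $W$ be the set of those $n$ for which $\Con_{\PA+Q^*}(q(n))$ has a proof in $\PA+P^*$ of length at most $q'(q(n))$. This is an $\cl{NP}$-property that holds of all numbers.

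Argue in $V$, and let $y$ be a refutation of $V$. By Lemma~\ref{lem:fast} and $\Sigma_1$-completeness, $\PA$ refutes $\Con_{\PA+Q^*}(q(|y|))$. Since $\PA+P^*$ is consistent, $|y|\notin W$.

We have shown that $V\vdash\Cert_V(W)$. But $V$ is consistent, and by (H) it proves $\Min_B$. This contradicts Theorem~\ref{thm:G2}.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Theorem~\ref{thm:equiv} concerns all extensions of a fragment of $\PA$. Does the single statement that $\PA$ does not simulate $\PA+\Con_{\PA}$ imply that a first-witness separation exists?
\item The full conjecture follows from a first-witness separation that is provably correct in $\EA$. By Lemma~\ref{lem:converse}, it implies that there is one that is provably correct in $\EA+1\text{-}\Con_{\Sb}$. Can the gap between these two theories be closed?
\item Does the existence of a first-witness separation imply the existence of a refuter?
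\item Is there an analogue of Theorem~\ref{thm:GL} for the joint logics of slow and ordinary provability determined in \cite{HenPak16}? By Theorem~\ref{thm:slow}, under (H) the answer must distinguish between clocks that have the same joint logic.
\end{enumerate}

\end{document}
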